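\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Binary Exponential Backoff in the Many-Station Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ stations that share a slotted channel and resolve collisions by binary exponential backoff. Messages arrive at total rate $\lambda$ and queue at their stations. The capacity $\lambda^*(n)$ is the largest total rate below which the system is positive recurrent, however that rate is split among the stations. The best known bounds are $\Omega(n^{-3/4-\eta})$ for every $\eta>0$ [Al-Ammal, Goldberg, MacKenzie (2001)] and $1/2+o(1)$ [H{\aa}stad, Leighton, Rogoff (1996)]. They leave open whether the protocol can sustain a rate that does not depend on $n$.

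We show that it cannot. For every $\lambda>0$ and all large $n$, there are arrival rates with sum $\lambda$ for which no stationary distribution exists. If the rates are equal, then either no stationary distribution exists or the mean backlog is infinite. In the other direction, we prove positive recurrence and finite mean backlog for all rates with sum $O(\log\log n/\log n)$. Thus the capacity tends to zero, but more slowly than any power of $n$. The proofs use iterative state space collapse: each drift argument confines the system to a region on which the next Lyapunov function has the required drift.
\end{abstract}

\section{Introduction}

We study a multiple-access channel shared by $n$ stations. Messages arrive at random and wait in queues at the stations. In each time slot, the channel delivers a message if exactly one station sends. If several send, they collide and nothing is delivered. A station learns only the fate of its own transmissions.

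Each station therefore needs a rule for when to try again. Under \emph{binary exponential backoff} (BEB), which originates in Ethernet \cite{MB}, a station whose current message has collided $b$ times sends with probability $2^{-b}$. Under polynomial backoff it sends with probability $(b+1)^{-\alpha}$. Polynomial backoff with $\alpha>1$ is stable at every total arrival rate below one, for any number of stations \cite{HLR}.

Much less is known about BEB. The known sufficient conditions for stability require the total rate to decay polynomially in $n$, while the known instability results require it to exceed $1/2$. Our goal is to decide whether some positive rate is safe for all $n$. We first review the models in which this question has been studied.

\subsection{Models of Backoff}

\textbf{Infinite population.} Here every message has its own station, so there are no queues. Kelly and MacPhee \cite{KM} showed that BEB delivers only finitely many messages when the arrival rate exceeds $\ln 2$. Aldous \cite{Ald} showed that it is unstable at every positive rate, and Goldberg and Lapinskas \cite{GL} extended this to a wide class of backoff rules. Instability here does not imply instability with queues, because a queue lets only its first message compete for the channel. For example, polynomial backoff is unstable without queues \cite{KM} and stable with them \cite{HLR}.

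\textbf{Finite population.} This is the model of the present paper. Goodman, Greenberg, Madras and March \cite{GGMM} proved that BEB is stable at total rates up to $n^{-O(\log n)}$. Al-Ammal, Goldberg and MacKenzie \cite{AGM} raised this to order $n^{-3/4-\eta}$ for any $\eta>0$. H{\aa}stad, Leighton and Rogoff \cite{HLR} proved instability for equal rates with any fixed sum above $1/2$ and large $n$. These are the best bounds that we know of.

\textbf{Decoupling approximations.} The engineering literature often assumes that each transmission collides independently with a fixed probability \cite{Bia}. This predicts stability at all small rates, uniformly in $n$. Our results show that the prediction is wrong for the untruncated protocol.

\subsection{Main Contributions}

Call the system \emph{stable} if it is positive recurrent, and \emph{strongly stable} if its stationary mean backlog is also finite. Write
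\[
\Lambda(n)=\frac{\ln\ln\ln n}{\ln\ln n}.
\]

\textbf{Vanishing Capacity:} At every total rate above $C\sqrt{\Lambda(n)}$, we exhibit arrival rates for which BEB is unstable. Two stations receive a third of the traffic each, and the others share the rest equally. In particular, no positive rate is safe for all $n$.

\textbf{Equal Rates:} With equal rates, BEB fails to be strongly stable once $\lambda\ge C\Lambda(n)$. For any fixed $\lambda>0$ and $s>0$, even the $s$th moment of a stationary queue is infinite when $n$ is large. We do not determine whether a stationary distribution exists in this case.

\textbf{Stability:} BEB is strongly stable for every split of a total rate of order $\log\log n/\log n$. The previous sufficient rate was polynomially small in $n$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Total rate $\lambda$ & Split & Behavior & Reference\\ \hline
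$\le n^{-C\log n}$ & any & stable & \cite{GGMM}\\
$\le c\,n^{-3/4-\eta}$ & any & stable & \cite{AGM}\\
$\le c\log\log n/\log n$ & any & strongly stable & Theorem \ref{thm:lower}\\
$\ge C\Lambda(n)$ & equal & not strongly stable & Theorem \ref{thm:equal}\\
$\ge C\sqrt{\Lambda(n)}$ & two heavy stations & unstable & Theorem \ref{thm:upper}\\
fixed, $>1/2$ & equal & unstable & \cite{HLR}\\ \hline
\end{tabular}
\caption{Binary exponential backoff with $n$ stations, for large $n$.}
\end{table}

\textbf{Methodological Contribution:} We use iterative state space collapse (SSC), in the form that Varma, Castro and Maguluri \cite{VCM} developed for load balancing. They bound a stationary distribution through a sequence of Lyapunov functions, each analyzed on the region that the earlier ones have established. Our aim is to show that no stationary distribution exists, so we cannot work in steady state. We instead prove each collapse as a bound on time averages, valid from every initial state and up to every stopping time. Bounds of this form can be chained in the same way.

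\subsection{Related Work}

The closest works are \cite{HLR} and \cite{AGM}. Both use potentials built from the queue lengths and the quantities $2^{b}$, and the drift of $2^b$ (Lemma \ref{lem:window}) underlies the instability proof in \cite{HLR}. At rates above $1/2$, successful transmissions alone would keep the channel busy half of the time. We show that at any positive rate, collisions keep it busy almost half of the time. That falls just short of instability, and a further argument is needed to finish.

Our first step (Lemma \ref{lem:jam}) is a finite-population version of the self-sustaining jam discovered by Aldous \cite{Ald}. Our last step uses the \emph{capture effect}, in which one station holds the channel until its queue is empty. This effect is well known in Ethernet \cite{RY}, and it is what makes polynomial backoff stable in \cite{HLR}. Here it is the cause of instability. Iterated drift bounds also appear, before \cite{VCM}, in the work of Liu, Gong and Ying \cite{LGY}.

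\subsection{Notation}

We write $x^+=\max\{x,0\}$. The history up to the start of slot $t$ is $\F_t$, and the drift of an adapted process $Y$ is $\Delta Y_t=\E[Y_{t+1}-Y_t\mid\F_t]$. In the theorem statements, constants do not depend on $n$ or on the rates. In the proofs, $C$ and $O(1)$ may depend on $n$, the rates and the chosen parameters, but never on the state.

\section{Model}

There are $n\ge2$ stations with arrival rates $\lambda_i\in(0,1)$ and total rate $\lambda=\sum_i\lambda_i\le1$. At the start of slot $t$, station $i$ holds $q_i(t)$ messages and has a counter $b_i(t)$. Its \emph{window} is $W_i(t)=2^{b_i(t)}$. The station is \emph{backlogged} if $q_i(t)>0$ and \emph{empty} otherwise. An empty station has counter $0$. Each slot has three phases.
\begin{enumerate}
\item Each backlogged station $i$ sends with probability $1/W_i(t)$, independently of the others.
\item If exactly one station sends, it \emph{succeeds}: one of its messages leaves and its counter is reset to $0$. If several send, each sender increases its counter by one.
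\item Each station $i$ receives a new message with probability $\lambda_i$, independently of everything else.
\end{enumerate}
The state in which all stations are empty can be reached from every state. We restrict the chain to the states reachable from it, which makes the chain irreducible. The \emph{capacity} $\lambda^*(n)$ is the supremum of those $x\le1$ for which the chain is stable whenever $\lambda\le x$.

The total backlog is $Q=\sum_iq_i$. The \emph{noise} $f_t=\sum_{i:q_i(t)>0}1/W_i(t)$ is the expected number of senders. A slot is \emph{busy} if some station sends, and \emph{idle} otherwise. Let $p_t$ be the probability given $\F_t$ that slot $t$ is busy. Set $Z_t=1$ in a busy slot and $Z_t=-1$ in an idle slot, so that $\E[Z_t\mid\F_t]=2p_t-1$.

\section{Results and Insights}

\subsection{Intuition: The Busy Fraction}

This subsection is heuristic and is not used in the proofs. Suppose that each transmission collides with probability $p$. A message then reaches window $2^j$ with probability $p^j$ and stays there for about $2^j$ slots. Hence stability requires $p<1/2$, and a finite mean backlog requires $p<1/4$.

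It is natural to expect $p$ to be of order $\lambda$. However, a message that keeps colliding for $t$ slots is sent about $\log_2t$ times. If fresh messages enter at rate $\kappa$ during a run of $t$ collisions, they create noise of order $\kappa\log t$, so a long enough run sustains itself. Such a jam ends only when few empty stations remain to supply fresh messages. Consequently almost all stations are backlogged almost all the time. Their windows have drift close to $2p-1$ and cannot decrease forever, which forces $p\ge1/2-\delta$ for a small $\delta$.

A station with window $w$ now waits about $w/\delta$ slots for a success. If its arrival rate $h$ is constant, it collects about $hw/\delta$ messages. It then sends them in one run, during which the other windows grow to the length of that run. Two such stations take turns, and each turn multiplies the expected run length by about $h/\delta$, which is large.

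\subsection{Main Result}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that, for all large $n$,
\[
\frac{\log_2\log_2n}{30\log_2n}\ \le\ \lambda^*(n)\ \le\ C_0\sqrt{\frac{\ln\ln\ln n}{\ln\ln n}} .
\]
In particular, $\lambda^*(n)\to0$ as $n\to\infty$.
\end{theorem}

\subsubsection{Upper and Lower Bounds}

Theorem \ref{thm:main} follows from the next two theorems. The third covers equal rates.

\begin{theorem}\label{thm:lower}
For all large $n$, the chain is strongly stable for every rate vector with $\lambda\le\log_2\log_2n/(30\log_2n)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C_0$ such that the following holds for all large $n$. If $C_0\sqrt{\Lambda(n)}\le\lambda\le1$ and
\[
\lambda_1=\lambda_2=\frac{\lambda}{3},\qquad \lambda_3=\dots=\lambda_n=\frac{\lambda}{3(n-2)},
\]
then the chain is not stable.
\end{theorem}

\begin{theorem}\label{thm:equal}
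For every $s\in(0,1]$ there is a constant $C_s$ such that the following holds for all large $n$. If $C_s\Lambda(n)\le\lambda\le1$ and $\lambda_i=\lambda/n$ for all $i$, then either the chain is not stable, or $\E[q_1^s]=\infty$ in stationarity.
\end{theorem}

We prove Theorem \ref{thm:lower} in Section \ref{sec:lower}, and Theorems \ref{thm:upper} and \ref{thm:equal} in Section \ref{sec:upper}.

\subsection{Iterative State Space Collapse}

The following standard lemma turns a drift inequality into a bound on a time average.

\begin{lemma}\label{lem:drift}
Let $Y_t\ge0$ be adapted and integrable, with $Y_0$ deterministic. Suppose that $\Delta Y_t\le\E[g_t\mid\F_t]$, where the $g_t$ are uniformly bounded. Then every stopping time $\tau$ with finite mean satisfies
\[
0\le\E Y_\tau\le Y_0+\E\sum_{t<\tau}g_t .
\]
\end{lemma}

At each stage, $g_t$ contains one term that we want to bound and one that an earlier stage has already bounded. The basic Lyapunov functions are the windows.

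\begin{lemma}\label{lem:window}
Let $s_i(t)$ indicate that station $i$ succeeds in slot $t$. If $i$ is backlogged at time $t$, then
\begin{enumerate}
\item[(a)] $\Delta W_i(t)=\E[Z_t-s_i(t)\mid\F_t]\le2p_t-1$;
\item[(b)] given $\F_t$, the increment of $W_i$ has expected positive part at most $p_t$ and expected absolute value at most $1$;
\item[(c)] $\Delta W_i^2(t)\le(4p_t-1)W_i(t)+1$.
\end{enumerate}
The window of an empty station does not change. Moreover, let $\tau$ be a stopping time with finite mean such that $i$ is backlogged at all times $t<\tau$ and $W_i(\tau)=1$. Then
\begin{equation}\label{eq:identity}
\E\sum_{t<\tau}Z_t=1-W_i(0)+\E\sum_{t<\tau}s_i(t).
\end{equation}
\end{lemma}

Both lemmas are proved in Appendix \ref{app:prelim}.

\section{Lower Bound}\label{sec:lower}

We first bound the noise. We then refine this to a bound on the busy fraction, and finally use that bound to control the windows and the queues. The lemmas are proved in Appendix \ref{app:lower}.

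Give every message a budget of $\ell$ transmissions. The total unspent budget is
\[
H_\ell=\ell Q-\sum_i\min\{b_i,\ell\}\ge0 .
\]

\begin{lemma}[Step 1: Noise]\label{lem:budget}
For every integer $\ell\ge1$,
\[
\Delta H_\ell\le\ell\lambda-\sum_{i:\,q_i>0,\ b_i<\ell}2^{-b_i}.
\]
\end{lemma}

With $\ell=\lceil\log_2n\rceil$, the stations omitted from this sum contribute noise at most $1$. So the average noise is at most $\ell\lambda+1$, and slots with high noise are rare. In a slot with low noise, a transmission has a reasonable chance to succeed, so these slots can be charged to departures.

\begin{lemma}[Step 2: Busy slots]\label{lem:busy}
Let $\ell=\lceil\log_2n\rceil$ and $F>0$. Define
\[
H=4^FQ+H_1+H_\ell/F,\qquad \beta=4^F+1+\ell/F,\qquad \delta=\beta\lambda+1/F .
\]
Then $H\ge0$, $H=\beta Q+O(1)$, and $\Delta H\le\delta-p_t$.
\end{lemma}

The windows have negative drift only when $p_t$ is small, which Step 2 guarantees only on average. Multiplying them by $H$ compensates for the slots in which $p_t$ is large.

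\begin{lemma}[Step 3: Windows and queues]\label{lem:stable}
If $\delta<1/6$ in Lemma \ref{lem:busy}, then the chain is strongly stable.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $F=\frac14\log_2\ell$. Then $\beta=\sqrt\ell+1+4\ell/\log_2\ell$, so $\delta\le4/30+o(1)$. This is below $1/6$ for large $n$, and Lemma \ref{lem:stable} applies.
\end{proof}

\section{Upper Bound}\label{sec:upper}

Throughout this section, $m\ge2$ of the stations, called \emph{light}, have a common rate $a$ with $ma\le1$. Any other stations have arbitrary rates. We use three statistics of the light stations:
\begin{itemize}
\item $N_t$ is the number that are empty;
\item $\overline W_t$ is their mean window;
\item $M_t$ is the mean of their $\lceil m/2\rceil$ smallest windows.
\end{itemize}
Note that $M_t\le\overline W_t$, and that at least half of the light stations have window at least $M_t$. The lemmas hold for every initial state and are proved in Appendix \ref{app:upper}.

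\subsection{Collapse to a Half-Busy Channel}

Fix an integer $K$ with $1\le K\le m/2$, and put
\begin{gather*}
\kappa=Ka,\qquad J=\Big\lceil\frac{256}{\kappa}\ln\frac{1024}{\kappa}\Big\rceil,\qquad F=\frac{J\kappa}{128},\\
L=4^{J+1},\qquad \zeta=\Big(\frac{\kappa^2}{32}\Big)^{L},\qquad T=\Big\lfloor\frac1a\Big\rfloor .
\end{gather*}
Steps 1 and 2 assume that
\begin{equation}\label{eq:large}
T\ge\Gamma(\kappa):=\frac{4(L+1)}{\kappa\zeta}.
\end{equation}

\begin{lemma}[Step 1: Jam]\label{lem:jam}
If $N_0\ge2K$, then with probability at least $\zeta/2$ we have $f_t\ge F$ for all $L<t\le T$.
\end{lemma}

The jam starts by luck, with a probability that depends only on $\kappa$. After that it is maintained by induction. High noise before time $t$ implies few successes, so $J$ cohorts of recent messages survive, and each cohort contributes noise $\kappa/128$ at time $t$. During a jam, stations fill but rarely empty. This gives the next collapse.

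\begin{lemma}[Step 2: Few empty stations]\label{lem:empty}
For every stopping time $\tau$ with finite mean,
\[
\E\sum_{t<\tau}N_t\le3K\,\E\tau+2m/a .
\]
\end{lemma}

When few stations are empty, idle slots cannot outnumber busy slots by much. The mean window $\overline W$ would show this with an error term $\overline W_0$, but that error is too large for our purpose. We instead track the first $k$ light stations to succeed, whose windows restart from $1$. This reduces the error to a small multiple of $M_0$.

\begin{lemma}[Step 3: Few surplus idle slots]\label{lem:idle}
For every integer $k$ with $1\le k\le m/8$ and every stopping time $\tau$ with finite mean,
\[
-\E\sum_{t<\tau}Z_t\le\frac{8k}{m}M_0+\frac1k\,\E\sum_{t<\tau}N_t .
\]
\end{lemma}

For a station $v$, let $\tau_v$ be the number of slots from time $0$ up to and including its first success. The three steps show that $\tau_v$ is much larger on average than the window of $v$.

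\begin{proposition}\label{prop:wait}
There are absolute constants $C_1$ and $m_1$ with the following property. Let $m\ge m_1$, let $\varepsilon,\delta\in(0,1)$, and suppose that $\varepsilon\delta\,ma\ge C_1\Lambda(m)$. Then there is $C<\infty$ such that, from every initial state,
\begin{enumerate}
\item[(a)] $\E\sum_{t<\tau}N_t\le\delta m\,\E\tau+C$ for every stopping time $\tau$ with finite mean;
\item[(b)] $\delta\,\E\tau_v\ge W_v(0)-\varepsilon M_0-C$ for every backlogged station $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $k=\lfloor\varepsilon m/8\rfloor$ and $K=\lfloor\delta k/3\rfloor$. Since $\varepsilon\delta m\ge C_1m\Lambda(m)$ is large, each rounding loses at most a factor of two. Hence $\kappa\ge\varepsilon\delta ma/96\ge C_1\Lambda(m)/96$.

The definitions give $\ln\ln\Gamma(\kappa)\le C_2\kappa^{-1}\ln(2/\kappa)$ for an absolute constant $C_2\ge2$. Take $C_1=96C_2$. For large $m$ we then have $\ln(2/\kappa)\le\ln\ln\ln m$, and so $\ln\ln\Gamma(\kappa)\le\ln\ln m$. Because $T\ge m$, condition \eqref{eq:large} holds. Part (a) now follows from Lemma \ref{lem:empty}.

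For (b) we may assume that $\E\tau_v<\infty$. By \eqref{eq:identity}, Lemma \ref{lem:idle} and Lemma \ref{lem:empty},
\[
W_v(0)-2=-\E\sum_{t<\tau_v}Z_t\le\varepsilon M_0+\frac{3K}{k}\,\E\tau_v+\frac{2m}{ak}.
\]
Since $3K/k\le\delta$, this proves (b).
\end{proof}

\subsection{Special Case (Equal Rates)}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
All $n$ stations are light. Choose an integer $r\ge1$ and $\delta\in(0,1)$, depending only on $s$, such that
\begin{equation}\label{eq:choice}
2^{-s}+4\cdot2^{-rs}<1-2\delta .
\end{equation}
Put $\varepsilon=2^{-r-3}$ and $C_s=C_1/(\varepsilon\delta)$, so that Proposition \ref{prop:wait} applies.

Suppose that the chain is stable, and run it in stationarity over all integer times. Let $\pi_j=\P(W_1\ge2^j)$, which is positive for every $j$. For $j\ge1$, let $A_j$ be the event that $W_1(-1)=2^{j-1}$ and $W_1(0)=2^j$. After $A_j$, the window stays at least $2^j$ for exactly $\tau_1$ slots, and it stays equal to $2^j$ for $2^j$ slots on average. Summing over the time of the most recent entrance gives
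\[
\pi_j=\E[\tau_1\one_{A_j}],\qquad \pi_j-\pi_{j+1}=2^j\,\P(A_j).
\]

Let $j_0\ge1$ satisfy $2^{j_0}\ge4C$, and let $j\ge j_0$. On the event $A_j\cap\{M_0\le2^{j+r+1}\}$, Proposition \ref{prop:wait}(b) gives $\E[\tau_1\mid\F_0]\ge2^{j-1}/\delta$. Therefore
\[
2\delta\pi_j\ge2^j\,\P(A_j,\ M_0\le2^{j+r+1}).
\]
The event $A_j$ requires station $1$ to send in slot $-1$ with window $2^{j-1}$. Also $M_0\le2M_{-1}$. Hence
\[
\P(A_j,\ M_0>2^{j+r+1})\le2^{1-j}\,\P(M_{-1}>2^{j+r})\le2^{2-j}\pi_{j+r},
\]
where the last step uses symmetry and Markov's inequality for the number of windows above $2^{j+r}$. Combining the last three displays yields
\[
(1-2\delta)\pi_j\le\pi_{j+1}+4\pi_{j+r}\qquad(j\ge j_0).
\]
Suppose that $D=\sum_{j\ge j_0}2^{sj}\pi_j$ is finite. Multiplying by $2^{sj}$ and summing gives $(1-2\delta)D\le(2^{-s}+4\cdot2^{-rs})D$, which contradicts \eqref{eq:choice}. So $D=\infty$, and $\E[W_1^s]=\infty$.

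Finally, if $W_1(0)=w\ge2$, then station $1$ stays silent for $w/2$ slots with probability at least $1/2$. For large $w$ it independently receives at least $aw/4$ messages in those slots with probability at least $1/2$. By stationarity, $\P(q_1\ge aw/4)\ge\P(W_1=w)/4$ for all large powers of two $w$. Multiplying by $w^s$ and summing over these $w$ gives $\E[q_1^s]=\infty$.
\end{proof}

\subsection{General Case}

To rule out stability itself, we turn long waits into long runs of successes. Fix a power of two $w_0\ge16n^2$. A state is \emph{primed for $v$} if all stations are backlogged, $W_v=1$, and every other window is at least $w_0$. Let $\theta_v$ be the first time $t\ge0$ at which either $v$ is empty or the state is primed for $v$. In both cases $W_v(\theta_v)=1$.

\begin{lemma}[Step 4: Priming]\label{lem:prime}
The expected number of successes of $v$ before $\theta_v$ is at most a constant $C$ that does not depend on the initial state.
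\end{lemma}

\begin{lemma}[Step 5: Capture]\label{lem:capture}
Start from a state primed for $v$ with $q_v(0)=X$. Let $G$ be the event that no station other than $v$ succeeds in slots $0,\dots,X-1$. Then $\E[W_u(X)\one_G]\ge X/16$ for every $u\ne v$.
\end{lemma}

The constant in Step 4 is very large, but it enters only additively. The factor $1/16$ in Step 5 does not depend on $n$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Call stations $1$ and $2$ \emph{heavy}, and write $h=\lambda/3$ for their rate. The other $m=n-2$ stations are light. Take $\varepsilon=1/200$ and $\delta=h/100$. Then $\varepsilon\delta ma=\lambda^2/180000$, so Proposition \ref{prop:wait} applies if $C_0$ is large enough.

Suppose that the chain is stable. Start with $q_1(0)$ large, $W_1(0)=2$, and all other stations empty. This state is reachable: stations $1$ and $2$ collide, station $2$ then succeeds, and station $1$ stays silent while messages arrive. The time $R$ at which all stations are first empty therefore has finite mean.

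\emph{Rounds.} A round starts with a designated heavy station $v$ that is backlogged. It first runs until $\theta_v$, and we set $X=q_v(\theta_v)$. If $X=0$, the sequence of rounds stops. Otherwise the round runs for $X$ more slots. If a station other than $v$ succeeds in those slots, the sequence stops. If not, the next round starts, with the other heavy station designated. The first round designates station $1$.

The designated station is backlogged in every slot of its round. So all rounds end by time $R$, and every stopping time below has finite mean.

\emph{One round.} Restart the clock at the start of a round, condition on the state there, and write $\theta=\theta_v$. Wald's identity for the arrivals and Lemma \ref{lem:prime} give
\begin{equation}\label{eq:X}
\E X\ge q_v(0)+h\,\E\theta-C .
\end{equation}
Either $W_v(0)=1$ or $\theta\ge\tau_v$. So Proposition \ref{prop:wait}(b) and \eqref{eq:X} give
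\begin{equation}\label{eq:gain}
\E X\ge100\big(W_v(0)-\varepsilon\overline W_0\big)-C .
\end{equation}

We must also check that the light windows do not grow too much. By \eqref{eq:identity} and Lemma \ref{lem:prime}, $\E\sum_{t<\theta}Z_t\le C$. By Lemma \ref{lem:window}(a), $\Delta\overline W_t\le2p_t-1+N_t/m$. Lemma \ref{lem:drift}, Proposition \ref{prop:wait}(a) and \eqref{eq:X} then give
\[
\E\overline W_\theta\le\overline W_0+\delta\,\E\theta+C\le\overline W_0+\E X+C .
\]
By Lemma \ref{lem:window}(b), each further slot adds at most $1$ in expectation. Hence
\begin{equation}\label{eq:loss}
\E\overline W_{\theta+X}\le\overline W_0+2\,\E X+C .
\end{equation}

\emph{Iteration.} Let $x_g$ be the expectation of $X$ in round $g$. Let $y_g$ and $z_g$ be the expectations of $\overline W$ and of the designated window at the start of round $g+1$. In each case the quantity counts as zero if the round in question does not start. Then $y_0=1$, and $z_g\ge x_g/16$ by Lemma \ref{lem:capture}. From \eqref{eq:gain} and \eqref{eq:loss},
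\[
x_{g+1}\ge100\Big(\frac{x_g}{16}-\frac{y_g}{200}\Big)-C,\qquad y_g\le y_{g-1}+2x_g+C\qquad(g\ge1).
\]
By \eqref{eq:X}, we can choose $q_1(0)$ so large that $x_1\ge C+1$. Then $y_1\le6x_1$. Suppose that $x_g\ge x_1$ and $y_g\le6x_g$. Then
\[
x_{g+1}\ge3x_g-C\ge2x_g,\qquad y_{g+1}\le6x_g+2x_{g+1}+C\le6x_{g+1}.
\]
By induction, $x_g\ge2^{g-1}x_1$ for all $g$. But a round lasts at least $X$ slots, so $x_g\le\E R<\infty$ for all $g$. This is a contradiction.
\end{proof}

\section{Conclusion and Future Work}

We showed that the capacity of binary exponential backoff with $n$ queued stations tends to zero, and that it is at least of order $\log\log n/\log n$. With equal rates, no constant total rate gives a finite mean backlog for all $n$.

Three questions remain. The first is the exact order of $\lambda^*(n)$, since our two bounds do not match. The second is whether equal rates with a small constant sum admit a stationary distribution. If they do, Theorem \ref{thm:equal} shows that its tails are extremely heavy. The third concerns systems of practical size. Our upper bounds require very large $n$, and they apply to the protocol with unbounded counters, whereas deployed protocols cap the counter and eventually drop messages.

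\appendix

\section{Preliminary Lemmas}\label{app:prelim}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
For bounded $\tau$, sum the drift inequality over $t<\tau$. In general, apply this to $\min\{\tau,t\}$ and let $t\to\infty$. Use Fatou's lemma for $Y$ and dominated convergence for the sum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:window}]
Write $W=W_i(t)$. Let $y$ be the conditional probability that no other station sends, so that $1-p_t=(1-1/W)y$ and $1-y\le p_t$. The window increases by $W$ with probability $(1-y)/W$, and it decreases by $W-1$ with probability $y/W$. This gives (b), and
\[
\Delta W_i=1-2y+y/W=(2p_t-1)-y/W,\qquad \Delta W_i^2=(3-4y)W+y/W .
\]
These give (a) and (c). By (a), $W_i(t)-\sum_{u<t}(Z_u-s_i(u))$ is a martingale while $i$ is backlogged. By (b), its increments have bounded conditional absolute mean. Optional stopping gives \eqref{eq:identity}.
\end{proof}

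\textbf{Shadow windows.} We generate transmissions from independent uniform variables $\xi_{i,t}$ on $[0,1]$: a backlogged station $i$ sends in slot $t$ exactly when $\xi_{i,t}\le1/W_i(t)$. Suppose that $i$ is backlogged at time $u$. Its \emph{shadow window} starts at $\widehat W_i(u)=W_i(u)$ and doubles in slot $t\ge u$ exactly when $\xi_{i,t}\le1/\widehat W_i(t)$. We use three immediate facts.
\begin{itemize}
\item The shadow window equals the true window until station $i$ next succeeds.
\item Its drift is $1$.
\item It spends $w$ slots on average at each value $w$ that it takes.
\end{itemize}

\section{Proof of Lemmas for the Lower Bound}\label{app:lower}

\begin{proof}[Proof of Lemma \ref{lem:budget}]
An arrival adds $\ell$ to $H_\ell$. A transmission by a station with $b_i<\ell$ subtracts $1$ if it collides, and subtracts $\ell-b_i\ge1$ if it succeeds. A transmission with $b_i\ge\ell$ leaves $H_\ell$ unchanged.
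\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:busy}]
The first two claims follow from the definitions. Let $\sigma$ be the conditional probability of a success, and let $n_1$ be the number of backlogged stations with window $1$. Lemma \ref{lem:budget} and $n2^{-\ell}\le1$ give
\[
\Delta Q=\lambda-\sigma,\qquad \Delta H_1\le\lambda-n_1,\qquad \Delta H_\ell\le\ell\lambda+1-f_t .
\]
It therefore suffices to show that $p_t\le4^F\sigma+n_1+f_t/F$. This is clear if $n_1\ge1$ or $f_t\ge F$. Otherwise every sending probability is at most $1/2$. Since $1-x\ge4^{-x}$ on $[0,1/2]$, we get $\sigma\ge f_t4^{-f_t}\ge p_t4^{-F}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Let $\omega_i=\lambda_i/\lambda$ and $V=\sum_i\omega_iW_i$. Define
\[
\Phi=\sum_i\omega_iW_i^2+4HV+3H^2+\beta\sum_iq_iW_i .
\]
The increments of $H$ and of each $q_i$ are bounded, and those of $W_i$ have conditional absolute mean at most $1$. So in the product rule, every product of two increments contributes $O(1)$. Write $p=p_t$. Lemmas \ref{lem:window} and \ref{lem:busy}, together with $\beta Q=H+O(1)$ and $\beta\lambda\le\delta$, give
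\begin{align*}
\Delta\textstyle\sum_i\omega_iW_i^2&\le(4p-1)V+O(1),\\
\Delta(HV)&\le(\delta-p)V+pH+O(1),\\
\Delta H^2&\le2(\delta-p)H+O(1),\\
\beta\,\Delta\textstyle\sum_iq_iW_i&\le\beta(2p-1)Q+\beta\lambda V+O(1)\le(2p-1)H+\delta V+O(1).
\end{align*}
When these are added with weights $1,4,3,1$, all terms containing $p$ cancel:
\[
\Delta\Phi\le-(1-5\delta)V-(1-6\delta)H+O(1).
\]
Foster's criterion \cite[Chapters 11 and 14]{MT} states the following for an irreducible chain. If $\Phi\ge0$ and $\Delta\Phi\le C-g$, where $g\ge0$ has finite sublevel sets, then the chain is positive recurrent and $g$ has finite stationary mean. The function $V+H$ has finite sublevel sets, and $H=\beta Q+O(1)$. Hence the chain is strongly stable.
\end{proof}

\section{Proof of Lemmas for the Upper Bound}\label{app:upper}

Let $S_t$ indicate that slot $t$ contains a success, and let $\nu_t$ be the number of senders in it. If $f_t\ge F$, then
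\begin{equation}\label{eq:rare}
\P(S_t=1\mid\F_t)\le2\,\E[2^{-\nu_t}\mid\F_t]\le2e^{-f_t/2}\le\kappa/512 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:jam}]
Choose two disjoint sets of $K$ light stations that are empty at time $0$. Call them the \emph{igniters} and the \emph{fuel}. Let $\alpha_i\ge1$ be the first time at which such a station $i$ is backlogged. These times are independent, and for $1\le u\le T$,
\[
\P(\alpha_i=u)=a(1-a)^{u-1}\ge a/4 .
\]

\emph{Ignition.} Let $I$ be the event that, for each $u=1,\dots,L$, exactly two igniters have $\alpha_i=u$. Those two both send in slot $u$, so on $I$ there is no success in slots $1,\dots,L$. By \eqref{eq:large}, $K\ge\kappa T\ge4(L+1)$. So at each of these $L$ steps, between $K/2+1$ and $K$ igniters are still empty. The conditional probability that exactly two of them fill is at least $(K^2/8)a^2(1-a)^K\ge\kappa^2/32$. Hence $\P(I)\ge\zeta$.

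From now on we condition on $I$. This event belongs to $\F_L$, and it is independent of the arrivals and the variables $\xi_{i,t}$ of the fuel.

\emph{Cohorts.} For $L<t\le T$, let $\mathcal J_t$ consist of the $J$ consecutive integers starting at $\lceil\frac12\log_2t\rceil$. Since $t>4^{J+1}$, each $j\in\mathcal J_t$ satisfies $2^j\ge\sqrt t$ and $2^{j+1}\le t$. Start the shadow window of fuel station $i$ at time $\alpha_i$. The station belongs to \emph{cohort} $(t,j)$ if
\[
t-2^{j+1}<\alpha_i\le t-2^j\qquad\text{and}\qquad\widehat W_i(t)\le2^{j+2}.
\]
The first condition has probability at least $a2^j/4$. Given the first condition, $\widehat W_i(t)$ has mean at most $2^{j+1}$, so the second holds with probability at least $1/2$. Membership is independent across stations. The cohort size is therefore binomial with mean at least $\kappa2^j/8$, and the Chernoff bound gives
\begin{equation}\label{eq:cohort}
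\P\big(\text{cohort $(t,j)$ has fewer than $\kappa2^j/16$ members}\big)\le e^{-\kappa2^j/64}.
\end{equation}

\emph{Successes.} Let $\rho$ be the first time $t>L$ with $f_t<F$, and put $\widetilde S_u=S_u\one\{L<u<\rho\}$. By \eqref{eq:rare}, $\E[e^{\widetilde S_u}\mid\F_u]\le e^{\kappa/256}$. Markov's inequality then gives
\begin{equation}\label{eq:few}
\P\Big(\sum_{u=t-2^{j+1}}^{t-1}\widetilde S_u\ge\frac{\kappa2^j}{32}\Big)\le\exp\Big(\frac{\kappa2^j}{128}-\frac{\kappa2^j}{32}\Big)\le e^{-\kappa2^j/64}.
\end{equation}

\emph{Union bound.} Put $c=\kappa/64$. Then $c\ge4/J$, and so $c\sqrt L\ge8\cdot2^J/J\ge8J$. The probability that the event in \eqref{eq:cohort} or \eqref{eq:few} occurs for some pair $(t,j)$ is at most
\[
2J\int_L^\infty e^{-c\sqrt x}\,dx=\frac{4J(c\sqrt L+1)e^{-c\sqrt L}}{c^2}\le\frac{J^3(8J+1)e^{-8J}}{4}<\frac12 .
\]

Suppose that none of these events occurs and that $\rho\le T$. Every success in slots $1,\dots,\rho-1$ is counted by $\widetilde S$. So for each $j\in\mathcal J_\rho$, at least $\kappa2^j/32$ members of cohort $(\rho,j)$ have not succeeded before time $\rho$. These stations are backlogged, and their true windows are at most $2^{j+2}$. They contribute at least $\kappa/128$ to $f_\rho$. The $J$ cohorts are disjoint, so $f_\rho\ge J\kappa/128=F$. This contradicts the definition of $\rho$. Hence $\rho>T$ with conditional probability at least $1/2$.
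\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:empty}]
Start a \emph{trial} whenever $N_t\ge2K$ and no trial is in progress. With time measured from its start, a trial occupies slots $0,\dots,\sigma-1$, where $\sigma$ is the smaller of $T$ and the first time $t>L$ with $f_t<F$.

Given the history at the start of a trial, Lemma \ref{lem:jam} and \eqref{eq:large} give $\E\sigma\ge\zeta T/2\ge2(L+1)/\kappa$. By \eqref{eq:rare}, the expected number of successes in the trial is then at most
\[
L+1+\frac{\kappa}{512}\E\sigma\le\kappa\,\E\sigma .
\]
The trials that start before $\tau$ have total length at most $\tau+T$. So they contain at most $\kappa(\E\tau+T)$ successes in expectation.

Now let $\Psi_t=(N_t-2K)^+$. In a slot outside all trials, $N_t\le2K-1$, and so $\Psi_t=\Psi_{t+1}=0$. In any slot, suppose that $x$ light stations are empty just before the arrivals. Then $x\le N_t+S_t$. Also, $\Psi_{t+1}$ is at most the number that remain empty among a fixed set of $(x-2K)^+$ of these stations. Hence
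\[
\Delta\Psi_t\le-a\Psi_t+\one\{t\text{ is in a trial}\}\,\E[S_t\mid\F_t].
\]
Lemma \ref{lem:drift} gives $a\,\E\sum_{t<\tau}\Psi_t\le m+\kappa(\E\tau+T)$. The claim follows from $N_t\le2K+\Psi_t$, $\kappa/a=K$ and $KT\le m/a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:idle}]
Let $\mathcal S$ consist of the $d=\lceil m/2\rceil$ light stations with the smallest initial windows, so that $d\ge4k$. Put $V_t=\sum_{i\in\mathcal S}W_i(t)$. A station in $\mathcal S$ is \emph{awake} at time $t$ if it was empty at time $0$ or has succeeded before time $t$.

Let $\mathcal K_t$ be the set of the first $k$ stations to become awake, with ties at time $0$ broken arbitrarily. If fewer than $k$ are awake, let $\mathcal K_t$ contain all of them. Write $k_t=|\mathcal K_t|$, and define
\[
Y_t=\frac1k\sum_{i\in\mathcal K_t}\big(W_i(t)-1\big)+\frac4{d^2}(k-k_t)V_t .
\]
Then $Y_t\ge0$ and $Y_0\le4kM_0/d\le8kM_0/m$.

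A station joins $\mathcal K_t$ with window $1$. So by Lemma \ref{lem:window}(a), the first term of $Y_t$ has drift at most
\[
\frac{k_t}{k}(2p_t-1)+\frac{N_t}{k}.
\]

The second term stays zero once $k_t=k$, so assume that $k_t<k$. No window increases in a slot in which $k_t$ increases. Therefore the increment of $(k-k_t)V_t$ is at most
\[
(k-k_t)(V_{t+1}-V_t)^+-V_t(k_{t+1}-k_t).
\]
By Lemma \ref{lem:window}(b), $\E[(V_{t+1}-V_t)^+\mid\F_t]\le dp_t$. At least $d/2$ stations of $\mathcal S$ are not awake. Each such station $i$ is backlogged and succeeds with probability at least $(1-p_t)/W_i(t)$. By the Cauchy--Schwarz inequality,
\[
\E[k_{t+1}-k_t\mid\F_t]\ge(1-p_t)\frac{(d/2)^2}{V_t}.
\]
The drift of the second term is therefore at most
\[
\frac{4(k-k_t)}{d}\,p_t-(1-p_t)\le\frac{k-k_t}{k}(2p_t-1).
\]

Adding the two bounds gives $\Delta Y_t\le\E[Z_t\mid\F_t]+N_t/k$. Lemma \ref{lem:drift} completes the proof.
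\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prime}]
Write $w_0=2^r$, and suppose that $t<\theta_v$ and $W_v(t)=1$. Consider the following sequence of events, cut short if $v$ becomes empty.
\begin{itemize}
\item At the end of slot $t$, every other station receives a message.
\item In each of the next $r$ slots, $v$ sends, and so does every other station whose window is below $w_0$.
\item In the following slot, $v$ sends and no other station does.
\end{itemize}
During the $r$ middle slots, no station other than $v$ succeeds, and every other window below $w_0$ doubles in each slot. So the sequence forces $\theta_v\le t+r+2$.

Every required transmission is made with window at most $2^{r+1}$, and every required silence with window at least $2$. The sequence therefore has probability at least some $c>0$ that depends only on $n$ and the rates.

Make such an attempt at the first time at which $W_v=1$. After a failed attempt has used its $r+2$ slots, make another at the next time at which $W_v=1$. Station $v$ has at most one success before the first attempt, and at most $r+3$ successes from the start of one attempt to the start of the next. The expected number of attempts before $\theta_v$ is at most $1/c$. So the claim holds with $C=1+(r+3)/c$.
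\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:capture}]
Station $v$ is backlogged in slots $0,\dots,X-1$. Start shadow windows for all other stations at time $0$, and put $g_t=\sum_{i\ne v}1/\widehat W_i(t)$. This quantity is nonincreasing in $t$.

Say that an \emph{interruption} occurs when $v$ has window $1$ and another station sends. The window of $v$ then becomes $2$. Call the interruption \emph{bad} if another station sends in a later slot, no later than the next transmission of $v$. If no interruption is bad, then other stations send only in slots in which $v$ also sends, and $G$ occurs.

Until the first bad interruption, the other windows equal their shadows. An interruption in slot $t$ then has conditional probability at most $g_t$. It is bad with conditional probability at most $\sum_{l\ge1}2^{-(l-1)}g_t=2g_t$. By the Cauchy--Schwarz inequality,
\[
\P(G^c)\le2\,\E\sum_{t\ge0}g_t^2\le2n\sum_{i\ne v}\E\sum_{t\ge0}\widehat W_i(t)^{-2}=2n\sum_{i\ne v}\frac{2}{W_i(0)}\le\frac{4n^2}{w_0}\le\frac14 .
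\]

The expected number of slots in which $\widehat W_u<X/8$ is at most $\sum_{2^j<X/8}2^j\le X/4$. Hence $\P(\widehat W_u(X)<X/8)\le1/4$. On $G$ we have $W_u(X)=\widehat W_u(X)$. So with probability at least $1/2$, both $G$ and $W_u(X)\ge X/8$ hold, which proves the lemma.
\end{proof}

\end{document}
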